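\documentclass{article}
\title{Large oscillations of the Mertens function and linear relations of zeroes of the zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{Lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\maketitle

\begin{abstract}
We prove unconditionally that, for every $\delta>0$ and all large $X$, the interval $[X,X(\log\log X)^{1+\delta}]$ contains $X^{1-o(1)}$ integers with $M(n)>1.826054\,n^{1/2}$ and $X^{1-o(1)}$ integers with $M(n)<-1.837625\,n^{1/2}$. We also prove that $M(x)x^{-1/2}$ is unbounded in both directions if, for all large $T$, some $T(\log T)^{0.62}$ of the ordinates of zeroes up to height $T$ are linearly independent.
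\end{abstract}

\section{Introduction and Results}
The positive ordinates $\gamma_1,\gamma_2,\ldots$ of the non-trivial zeroes of $\zeta(s)$ are expected to satisfy no relation
\begin{equation}\label{lindep}
c_1\gamma_1+\cdots+c_N\gamma_N=0
\end{equation}
in integers other than the trivial one. This expectation is tied to the size of $M(x)=\sum_{n\leq x}\mu(n)$. Write
\[
A^{+}=\limsup_{x\to\infty}M(x)x^{-1/2},\qquad A^{-}=\liminf_{x\to\infty}M(x)x^{-1/2}.
\]
Ingham \cite{Ingham} proved that $A^{\pm}=\pm\infty$ unless there are infinitely many relations (\ref{lindep}). Bateman et al.\ \cite{Bateman} showed that one need only consider \emph{short} relations, in which $|c_n|\leq 1$ apart from at most one coefficient $\pm2$.

Much less is known without hypothesis. Odlyzko and te Riele \cite{OtR} disproved Mertens' conjecture that $|M(x)|\leq x^{1/2}$, and their bounds were sharpened in \cite{KtR}. Best and Trudgian \cite{BT} obtained $A^+\geq1.6383$ and $A^-\leq-1.6383$ by ruling out finitely many relations. The present record is due to Hurst \cite{Hurst}:
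\begin{equation}\label{hurst}
A^{+}>1.826054,\qquad A^{-}<-1.837625.
\end{equation}
Each of these results gives large values along some sequence of $x$, which could be arbitrarily sparse. We show that the large values recur at every scale.

\begin{theorem}\label{main}
Let $A^-<b<0<a<A^+$, and let $\delta>0$.
\begin{enumerate}
\item[(i)] As $X\to\infty$, the interval $[X,X(\log\log X)^{1+\delta}]$ contains $X^{1-o(1)}$ integers with $M(n)>an^{1/2}$, and $X^{1-o(1)}$ integers with $M(n)<bn^{1/2}$.
\item[(ii)] For all large $X$ there is an increasing sequence of $\gg_{a,b}\log X$ points in $[1,X]$ at which $M(x)x^{-1/2}$ is alternately greater than $a$ and less than $b$.
\end{enumerate}
In particular, both statements hold with $a=1.826054$ and $b=-1.837625$.
\end{theorem}

The theorem is unconditional, and $A^{\pm}$ may be infinite. The range of $a$ and $b$ is as large as it can be, apart from its endpoints: the maximum and minimum of $M(x)x^{-1/2}$ on the interval in (i) \emph{converge} to $A^+$ and $A^-$. The closest earlier results concern changes of sign. Pintz \cite{PintzOld} found a change of sign of $M(x)$ in every interval $[X\exp(-3(\log\log X)^{3/2}),X]$ with $X$ large, and Kaczorowski and Pintz \cite{KP} found $\gg\log X$ of them up to $X$. Our interval is shorter than Pintz's, although our proof is ineffective.

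One should like to prove that $A^{\pm}=\pm\infty$. We have not done this, nor have we enlarged the constants in (\ref{hurst}); even the inequality $|M(x)|\leq2x^{1/2}$ has yet to be disproved (see \cite[\S2]{PintzNew}). We can, however, dispense with almost all of Ingham's hypothesis. Let $d(T)$ be the dimension over $\mathbb{Q}$ of the span of the ordinates in $(0,T]$, and put $\alpha_0=(\sqrt5-1)/2=0.618\ldots$.

\begin{theorem}\label{rank}
Let $\alpha>\alpha_0$. If $d(T)\geq T(\log T)^{\alpha}$ on a set of $T$ of positive upper logarithmic density, then $A^+=\infty$ and $A^-=-\infty$.
\end{theorem}

There are about $(T/2\pi)\log T$ zeroes up to height $T$, so a vanishing proportion of independent ordinates suffices. The other ordinates may depend on these in any way at all. In this respect the hypothesis differs from that used for prime number races by Martin and Ng \cite{MN}, who need ordinates lying outside the span of all the others. Read in the other direction, Theorem \ref{rank} says that a one-sided bound on $M(x)x^{-1/2}$ forces $N-o(N)$ independent relations (\ref{lindep}) for infinitely many $N$.

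\section{Outline}

Throughout, $s=\sigma+it=\frac12+z$, and $x_+=\max(x,0)$. The letters $c$ and $C$ denote positive constants that may change from line to line. Put $f(u)=e^{-u/2}M(e^u)$, which vanishes for $u<0$. For $\sigma>1$,
\[
F(z):=\frac{1}{s\zeta(s)}=\int_0^\infty f(u)e^{-zu}\,du .
\]
If $\rho=\frac12+i\gamma$ is a simple zero, the residue of $F$ at $i\gamma$ is $r_\gamma=(\rho\zeta'(\rho))^{-1}$. We write $\cZ$ for the set of all ordinates, of both signs.

For a kernel $K$ let $\widehat K(z)=\int K(v)e^{zv}\,dv$ and $(f\star K)(u)=\int f(u+v)K(v)\,dv$, with the same notation for measures. If $K$ is continuous, $e^vK(v)$ is integrable, and $\widehat K$ is integrable on $\Re z=1$, then Fourier inversion gives
\begin{equation}\label{mellin}
(f\star K)(u)=\frac1{2\pi i}\int_{\Re z=1}F(z)\widehat K(z)e^{zu}\,dz .
\end{equation}

For $-1\leq\sigma\leq2$ and $|t|\geq2$ one has $\log|\zeta(s)|=\sum_{|\gamma-t|\leq1}\log|s-\rho|+O(\log|t|)$, and the sum has $O(\log|t|)$ terms \cite[Thms 9.2, 9.6(B)]{Titch}. Hence, if such an $s$ is at distance at least $\eta\leq\frac12$ from every zero, then
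\begin{equation}\label{lower}
|\zeta(s)|^{-1}\leq|t|^{C\log(1/\eta)} .
\end{equation}
On the Riemann hypothesis (RH), Soundararajan \cite{Sound} proved that $M(x)\ll x^{1/2}\exp((\log x)^{1/2}(\log\log x)^{14})$. In particular,
\begin{equation}\label{sound}
f(u)\ll\exp(u^{2/3})\qquad(u\geq0).
\end{equation}

\subsection{Two kernels}
Let $a_n=n^{-4/3}/\zeta(4/3)$, and let $\phi$ be the infinite convolution of the uniform probability densities on $[-a_n,a_n]$. This is a smooth, even probability density, which is positive on $(-1,1)$ and zero elsewhere. The zeroes of $\widehat\phi(z)=\prod_n\sinh(a_nz)/(a_nz)$ are purely imaginary. Since $|\sinh(w)/w|\leq e^{|\Re w|}\min(1,|w|^{-1})$, in any fixed vertical strip we have
\begin{equation}\label{decay}
\widehat\phi(z)\ll\exp(-c|t|^{3/4}).
\end{equation}
For $0<\epsilon<1$ put $\phi_\epsilon(v)=\epsilon^{-1}\phi(v/\epsilon)$.

Let $K_T(v)$ be the probability density proportional to $\widehat\phi(iTv/2)^2$. Then $\widehat{K_T}(it)=k(t/T)$, where $k(t)=(\phi*\phi)(2t)/(\phi*\phi)(0)$. The function $k$ is smooth, $k(0)=1$, $0<k\leq1$ on $(-1,1)$, and $k=0$ elsewhere. When RH holds and the zeroes are simple we write
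\[
h_T(y)=\sum_{\gamma\in\cZ}k(\gamma/T)\,r_\gamma e^{i\gamma y}.
\]

\subsection{Ingham's inequality and its converse}
Ingham's inequality asserts that $A^-\leq h_T(y)\leq A^+$; see \cite{Ingham,OtR}. We need the converse, the idea of which is in Jurkat \cite{Jurkat}.

\begin{Lem}\label{converse}
Assume RH and that the zeroes are simple. If there are arbitrarily large $T$ such that $h_T(y)\leq a$ for all $y$, then $A^+\leq a$.
\end{Lem}
\begin{proof}
The trigonometric polynomial $a-h_T$ is non-negative and has mean $a$, so $k(\gamma/T)|r_\gamma|\leq a$. Letting $T\to\infty$ gives $|r_\gamma|\leq a$.

Take $K=\phi_\epsilon$ in (\ref{mellin}) and move the contour to $\sigma=\frac14$, along horizontal segments at distance $\gg1/\log|t|$ from the zeroes. This is permitted by (\ref{lower}) and (\ref{decay}). On the new line, the functional equation and the bound $1/\zeta(\frac34+it)\ll(1+|t|)^{1/8}$ \cite[\S14.2]{Titch} give $F(z)\ll(1+|t|)^{-9/8}$. Therefore, uniformly in $\epsilon$,
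\begin{equation}\label{explicit}
(f\star\phi_\epsilon)(u)=\sum_{\gamma\in\cZ}r_\gamma\widehat\phi(i\epsilon\gamma)e^{i\gamma u}+O(e^{-u/4}).
\end{equation}
The sum converges absolutely. It is the limit of $(h_T\star\phi_\epsilon)(u)$ as $T\to\infty$, and so is at most $a$. Letting $\epsilon\to0$ gives $f(u)\leq a+O(e^{-u/4})$ at points of continuity, and then everywhere by right-continuity.
\end{proof}

To prove Theorem \ref{main} on RH, we show that a failure of either part leads to the hypotheses of Lemma \ref{converse}. A separate argument applies if RH is false. All of these arguments, including Lemma \ref{converse}, apply equally to $-f$.

For Theorem \ref{rank} we use the weakest form of the independence considered in \cite{AS,BT}. A \emph{word of length $m$} in a set of real numbers is a sum $\pm x_1\pm\cdots\pm x_m$ of distinct elements of the set.

\begin{defn}
A finite set $\cK\subset\cZ$ is isolated if no word in $\cK$ of length at least two lies in $\cZ\cup\{0\}$.
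\end{defn}

The next result is the theorem of Anderson and Stark \cite{AS} (see also \cite[Thm 2]{BT}), applied to $\{|\kappa|:\kappa\in\cK\}$ with every $N_\gamma=1$ and with $T\to\infty$.

\begin{theorem}[Anderson and Stark]\label{AndThm}
Assume RH and that the zeroes are simple. If $\cK$ is isolated, then $\min(A^+,-A^-)\geq\sum_{\kappa\in\cK}|r_\kappa|$.
\end{theorem}

A linearly independent set may be far from isolated. Our task in \S\ref{choose} is to pass from one to the other at little cost.

\section{Locating the oscillations}

We use kernels whose transforms vanish at unwanted zeroes, as Pintz does in \cite{PintzOld,PintzNew}. To obtain one-sided results in short intervals, we need such kernels to be non-negative and very concentrated.

\subsection{A zero off the critical line}

\begin{Lem}\label{off}
Suppose that $\zeta(s)$ has a zero with real part $\beta_0>\frac12$. Then there is a $C$ such that, for both signs and all large $U$,
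\[
\int_U^{U+C}(\pm f(u))_+\,du\gg e^{(\beta_0-1/2)U}.
\]
\end{Lem}
\begin{proof}
Let $\rho_0=\beta_0+i\gamma_0$ be the zero of least positive ordinate on $\sigma=\beta_0$, and fix $\frac12<\sigma_1<\sigma_2<\beta_0$. List the zeroes $\rho=\beta+i\gamma$ with $\beta\geq\sigma_1$ and $\gamma>0$, with multiplicity, and delete one copy of $\rho_0$. By Carlson's density theorem \cite[Ch.\ 9]{Titch}, the list has $O(T^{1-c})$ members up to height $T$. Hence $\sum1/\gamma$ converges over the list.

For each listed $\rho$, let $\nu_\rho$ be the probability measure with masses at $0$ and $\pi/\gamma$ in the ratio $1:e^{-\pi(\beta-1/2)/\gamma}$. Then $\widehat{\nu_\rho}(z)$ is a constant multiple of $1+e^{\pi(s-\beta)/\gamma}$. Its zeroes are simple, and lie at $s=\beta+ij\gamma$ with $j$ odd. The convolution $\nu$ of all the $\nu_\rho$ is a probability measure of compact support, and $\widehat\nu=\prod\widehat{\nu_\rho}$, the product converging absolutely and locally uniformly.

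By the choice of $\gamma_0$, a factor with $\rho\neq\rho_0$ does not vanish at $s=\rho_0$. Thus $F\widehat\nu$ has simple poles at $s=\rho_0$ and $s=\overline{\rho_0}$, and no others in $\sigma>\sigma_1$. If $\sigma_2\leq\sigma\leq\frac32$ and $|t|$ is large, some circle about $s$ of radius less than $\sigma_2-\sigma_1$ is at distance $\gg1/\log|t|$ from every zero. Since $\widehat\nu$ is bounded in vertical strips, (\ref{lower}) and the maximum principle give $F\widehat\nu\ll|t|^{C\log\log|t|}$.

We may therefore take $K=\nu*\phi$ in (\ref{mellin}) and move the contour to $\sigma=\sigma_2$. This gives
\[
(f\star K)(u)=\Re\bigl(Be^{(\rho_0-1/2)u}\bigr)+O\bigl(e^{(\sigma_2-1/2)u}\bigr),
\]
where $B\neq0$ because $\widehat\phi(\rho_0-\frac12)\neq0$. Every interval of length $2\pi/\gamma_0$ contains points at which the main term is $\pm|B|e^{(\beta_0-1/2)u}$. As $K$ is non-negative, bounded and of compact support, the lemma follows.
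\end{proof}

\subsection{Riemann's kernel}
The zeroes on the critical line are too dense for this construction. We use instead
\[
\Phi(v)=\sum_{n\geq1}\bigl(4\pi^2n^4e^{9v/2}-6\pi n^2e^{5v/2}\bigr)\exp(-\pi n^2e^{2v}).
\]
This is a positive, even Schwartz function with $\widehat\Phi(z)=\xi(s)$ \cite[\S10.1]{Titch}, and
\begin{equation}\label{Phi}
\Phi(v)\asymp e^{9|v|/2}\exp(-\pi e^{2|v|}).
\end{equation}
If $\rho=\frac12+i\gamma$ is a zero, then $\widehat\Phi(i\gamma)=0$, so we may put
\[
\Phi_\gamma(v)=\int_0^\infty\Phi(v+x)e^{i\gamma x}\,dx=-\int_{-\infty}^0\Phi(v+x)e^{i\gamma x}\,dx .
\]
Then $\Phi_\gamma$ is a Schwartz function, $\Phi_\gamma\ll\Phi$, and $\widehat{\Phi_\gamma}(z)=\xi(s)/(z-i\gamma)$. If $\rho$ is multiple, repeating the operation gives a kernel $\Phi_\gamma^*\ll\Phi$ with transform $\xi(s)/(z-i\gamma)^2$.

The function $E(z)=F(z)\xi(s)=\frac12(s-1)\pi^{-s/2}\Gamma(s/2)$ is analytic for $\sigma>0$, and $E(i\gamma)\neq0$. Fix $\epsilon$ and let $g=f\star\phi_\epsilon$. Moving the contour in (\ref{mellin}) to $\sigma=\frac14$ shows that, as $u\to\infty$,
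\begin{align}
(g\star\Phi)(u)&=o(1),\label{id0}\\
(g\star\Phi_\gamma)(u)&=E(i\gamma)\widehat\phi(i\epsilon\gamma)e^{i\gamma u}+o(1),\label{id1}\\
(g\star\Phi^*_\gamma)(u)&=E(i\gamma)\widehat\phi(i\epsilon\gamma)\,ue^{i\gamma u}+O(1)\quad\text{if $\rho$ is multiple.}\label{id2}
\end{align}

\begin{Lem}\label{on}
Assume RH, and let $0<a<A^+$ and $\delta>0$. There is a $c>0$ such that
\[
\int_{U-L}^{U+L}(f(u)-a)_+\,du\geq c
\]
whenever $U$ is large and $e^{2L}\geq(\log U)^{1+\delta}$.
\end{Lem}
\begin{proof}
Suppose that the integral tends to zero along a sequence of such pairs $(U_j,L_j)$ with $U_j\to\infty$. Let $g_j(v)=g(U_j+v)$ for $|v|\leq L_j-1$, and $g_j(v)=0$ otherwise. Since $\phi_\epsilon$ is a bounded probability density, $g_j\leq a+o(1)$ uniformly.

We first show that the values outside the interval are negligible. For large $u$, take $K=\phi_\epsilon$ in (\ref{mellin}) and move the contour to $\Re z=1/u$. By RH, (\ref{lower}) and (\ref{decay}),
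\begin{equation}\label{growth}
g(u)\ll\int_0^\infty(2+t)^{C\log u}e^{-c(\epsilon t)^{3/4}}dt\ll_\epsilon\exp(C\log u\log\log u),
\end{equation}
as one sees by splitting the integral at $t=(\log u)^2$. If $|v|>L_j-1$ then $\log U_j\ll e^{2|v|/(1+\delta)}$, so $|g(U_j+v)|\leq\exp(o(e^{2|v|}))$. By (\ref{Phi}), for each fixed $w$,
\begin{equation}\label{tail}
\int_{|v|>L_j-1}|g(U_j+v)|\,\Phi(v-w)\,dv\to0 .
\end{equation}

Now (\ref{id0}) gives $\int g_j(v)\Phi(v-w)\,dv\to0$. Since $|g_j|\leq2a-g_j+o(1)$ and $\Phi>0$, it follows that
\begin{equation}\label{mass}
\limsup_{j\to\infty}\int|g_j(v)|\,\Phi(v-w)\,dv\leq2a\,\xi(\tfrac12)\qquad\text{for every }w.
\end{equation}
If $\rho$ were multiple, then (\ref{tail}) and (\ref{mass}) would give $(g\star\Phi_\gamma^*)(U_j)=O(1)$. This contradicts (\ref{id2}) when $\epsilon$ is so small that $\widehat\phi(i\epsilon\gamma)\neq0$. Hence all the zeroes are simple.

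Pass to a subsequence along which $e^{i\gamma U_j}\to\theta_\gamma$ for every $\gamma$, and along which $g_j(v)\,dv$ converges vaguely to a signed measure $\omega$. Then $\omega\leq a\,dv$. By (\ref{mass}), $|\omega|([w,w+1])$ is bounded in $w$, so $\omega$ is tempered. Also
\[
\Phi(v-w)=o\bigl(\Phi(v-w-1)+\Phi(v-w+1)\bigr)\qquad(|v|\to\infty),
\]
so (\ref{mass}) extends the convergence to all continuous test functions that are $O(\Phi(v-w))$. From (\ref{id0}), (\ref{id1}) and (\ref{tail}) we obtain, for every $w$,
\[
(\omega\star\Phi)(w)=0,\qquad(\omega\star\Phi_\gamma)(w)=E(i\gamma)\widehat\phi(i\epsilon\gamma)\theta_\gamma e^{i\gamma w}.
\]

The first identity says that the Fourier transform of $\omega$ is annihilated by $\xi(\frac12+it)$. As the zeroes are simple, this transform is a sum of point masses: $\omega=\sum_{\gamma\in\cZ}c_\gamma e^{i\gamma v}$ when tested against Schwartz functions with compactly supported transform. Since $E(i\gamma)=r_\gamma\xi'(\rho)$, the second identity gives $c_\gamma=r_\gamma\widehat\phi(i\epsilon\gamma)\theta_\gamma$. Consequently
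\[
\sum_{\gamma\in\cZ}k(\gamma/T)\,r_\gamma\widehat\phi(i\epsilon\gamma)\theta_\gamma e^{i\gamma w}=(\omega\star K_T)(w)\leq a
\]
for all $T$ and $w$. Put $w=y-U_j$ and let $j\to\infty$; this replaces $\theta_\gamma e^{i\gamma w}$ by $e^{i\gamma y}$. Then let $\epsilon\to0$. We find that $h_T(y)\leq a$ for all $T$ and $y$, so $A^+\leq a$ by Lemma \ref{converse}. This is a contradiction.
\end{proof}

\subsection{Counting the oscillations}
Let $a$ and $b$ be as in Theorem \ref{main}. The subsets of $[0,U]$ on which $f>a$ and $f<b$ are finite unions of intervals. Read from left to right, these intervals fall into runs of the two kinds. Let $V(U)$ be the number of changes from one kind to the other. As in P\'olya's work on changes of sign \cite{Polya}, we multiply $f$ by a function that vanishes between consecutive runs.

\begin{Lem}\label{count}
On RH, $V(U)\gg U$ for all large $U$.
\end{Lem}
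\begin{proof}
Let $n=V(U)$ and $x=100(u-U/2)/U$. Let $p(x)$ be a monic polynomial of degree $n$ with one zero between each pair of consecutive runs. Its zeroes lie in $[-50,50]$. Put $N=4n+2$ and
\[
P(u)=Bp(x)\Bigl(\frac{\sin x}{x}\Bigr)^{N}.
\]
Choose the real constant $B$ so that $\max_{\mathbb R}|P|=1$ and so that, on $[0,U]$, we have $P\leq0$ where $f>a$ and $P\geq0$ where $f<b$. Then
\begin{equation}\label{signs}
fP\leq aP_++|b|(-P)_+\qquad\text{on }(-\infty,U].
\end{equation}
By Chebyshev's bound for monic polynomials, the maximum of $|P/B|$ on $|x|\leq1$ is at least $2^{-n}(5/6)^N$. For $|x|\geq25$ we have $|P/B|\leq(3|x|)^n|x|^{-N}\leq75^n25^{-N}$, which is smaller. Thus $|P|$ attains its maximum in $[U/4,3U/4]$.

Suppose that $V(U_j)=o(U_j)$ for some $U_j\to\infty$. The corresponding functions $P_j$ are entire, of exponential type $\tau_j\to0$, and $P_j(u_j)=\pm1$ for some $u_j\in[U_j/4,3U_j/4]$. Pass to a subsequence on which this sign is constant and $e^{i\gamma u_j}\to\theta_\gamma$ for every $\gamma$. Replacing $f,P_j,a,b$ by $-f,-P_j,-b,-a$ if necessary, we may take $P_j(u_j)=1$. Bernstein's inequality gives $|P_j(u_j+v)-1|\leq\tau_j|v|$.

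Fix $w$, and fix $T>\gamma_1$ with $T\notin\cZ$. Let $W_j(v)=P_j(u_j+v)K_T(v-w)$. Then $W_j(v)$ tends to, and is dominated by, $K_T(v-w)$. Hence $\widehat{W_j}(it)\to k(t/T)e^{itw}$ uniformly. By the Paley--Wiener theorem, $\widehat{W_j}(it)=0$ for $|t|>T+\tau_j$. If $u_j+v>U_j$, then $v\geq U_j/4$ and $u_j+v\leq4v$, so this range contributes $o(1)$ to $(f\star W_j)(u_j)$, by (\ref{sound}) and (\ref{decay}). Therefore (\ref{signs}) gives
\begin{equation}\label{upper}
(f\star W_j)(u_j)\leq a+o(1).
\end{equation}

Let $H(z)$ be the sum of the principal parts of $F$ at the poles $i\gamma$ with $|\gamma|<T$. It is the Laplace transform of
\[
R(u)=\sum_{|\gamma|<T}\operatorname*{Res}_{z=i\gamma}F(z)e^{zu}\qquad(u\geq0);
\]
we put $R(u)=0$ for $u<0$. For $\eta>0$, Fourier inversion gives
\[
\int(f-R)(u)e^{-\eta u}W_j(u-u_j)\,du=\frac1{2\pi}\int(F-H)(\eta+it)\widehat{W_j}(it)e^{itu_j}\,dt .
\]
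For large $j$, the support of $\widehat{W_j}(it)$ lies in a fixed segment near which $F-H$ is analytic, so we may let $\eta\to0$. The Riemann--Lebesgue lemma then shows that $((f-R)\star W_j)(u_j)\to0$. Thus (\ref{upper}) holds with $R$ in place of $f$.

Let $m$ be the greatest multiplicity of a zero with $|\gamma|<T$, and let $c_\gamma$ be the coefficient of $u^{m-1}e^{i\gamma u}$ in $R(u)$. By dominated convergence,
\[
u_j^{1-m}(R\star W_j)(u_j)\to\sum_{|\gamma|<T}k(\gamma/T)\,c_\gamma\theta_\gamma e^{i\gamma w}.
\]
The limit is a non-zero real trigonometric polynomial in $w$ with mean zero. If $m\geq2$, then (\ref{upper}) makes it non-positive everywhere, which is impossible. As $T$ is arbitrary, all the zeroes are simple. Hence $c_\gamma=r_\gamma$, and the limit is at most $a$ for every $w$. Putting $w=y-u_j$ and letting $j\to\infty$ gives $h_T(y)\leq a$. Lemma \ref{converse} now gives $A^+\leq a$, a contradiction.
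\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $I$ be the image of $[X,X(\log\log X)^{1+\delta}]$ under $u=\log x$. We claim that $\{u\in I:f(u)>a\}$ has measure at least $X^{-o(1)}$.

On RH this follows from (\ref{sound}) and from Lemma \ref{on} with $\delta/2$ in place of $\delta$. Otherwise let $\Theta>\frac12$ be the supremum of the real parts of the zeroes. For any $\eta>0$ we have the classical bound $M(x)\ll x^{\Theta+\eta}$ (see \cite[\S4]{PintzNew}). Lemma \ref{off}, with $\beta_0>\max(\frac12,\Theta-\eta)$, then shows that the measure is $\gg_\eta X^{-2\eta}$. This proves the claim.

The corresponding set of $x$ has measure at least $X^{1-o(1)}$. If $M(x)>ax^{1/2}$, then $M(n)>an^{1/2}$ for $n=\lfloor x\rfloor$. The same reasoning applies to $-f$, and so (i) holds. Part (ii) is Lemma \ref{count} on RH. If RH is false, apply Lemma \ref{off} with alternating signs to consecutive intervals of length $C$. The last assertion follows from (\ref{hurst}). \qed

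\section{Choosing the zeroes}\label{choose}

We turn to Theorem \ref{rank}. If RH is false, or if there is a multiple zero, then $A^\pm=\pm\infty$ \cite[pp.\ 318--319]{Ingham}. We therefore assume RH and that the zeroes are simple. We may also assume that $\alpha_0<\alpha<1$.

Let $\ell$ be large and put $\lambda=\log\ell$. Suppose that $T_1,\ldots,T_J\in[e^{\ell/2},e^{\ell}]$ satisfy
\begin{equation}\label{scales}
T_{j}\geq\ell^3T_{j-1}\quad(j\geq2),\qquad d(T_j)\geq T_j(\log T_j)^\alpha\quad(j\geq 1).
\end{equation}
We shall build an isolated set that takes many ordinates from each of these scales. There are three steps.
\begin{enumerate}
\item At each scale, use a cheapest representation of a vector modulo $2$ to exclude words with two or more letters from that scale.
\item Move each chosen ordinate slightly, so that any remaining short word that contains it and lies in $\cZ$ must use one of a few specified lower ordinates.
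\item Take a random subset, to avoid these lower ordinates and to exclude long words.
\end{enumerate}
Each step loses only a power of $\lambda$. We use freely the fact that $\cZ\cap[-H,H]$ has at most $H\log H$ elements when $H$ is large.

\subsection{Finer details}
The first lemma adapts an argument of Crowston et al.\ \cite{Crowston} on linear equations over $\mathbb F_2$. Here there are infinitely many ordinates to avoid, so we charge each one according to its height.

\begin{Lem}\label{cheap}
Let $T$ be one of the $T_j$, and let $\Lambda$ be a subgroup of $\mathbb R$ generated by at most $T$ numbers. There is a set $\cA\subset\cZ\cap(0,10\lambda T]$ with the following properties.
\begin{enumerate}
\item[(a)] $|\cA|\geq T\ell^\alpha/(20\lambda)$, and $\cA$ is linearly independent over $\mathbb Q$ modulo $\mathbb Q\Lambda$.
\item[(b)] If $\gamma\in\cZ$ is congruent modulo $\Lambda$ to a word $\pm x_1\pm\cdots\pm x_m$ in $\cA$, then $|\gamma|\geq x_1+\cdots+x_m+(m-1)T$.
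\end{enumerate}
\end{Lem}
\begin{proof}
Let $n=\lceil T\ell^\alpha/4\rceil$. Since $d(T)-T\geq n$, there are ordinates $b_1,\ldots,b_n\in(0,T]$ that are linearly independent modulo $\mathbb Q\Lambda$. Let $G=\Lambda\oplus\mathbb Zb_1\oplus\cdots\oplus\mathbb Zb_n$, and let $\psi:G\to\mathbb F_2^n$ record the coefficients of the $b_i$ modulo $2$.

The \emph{cost} of a finite set $\cS$ of positive ordinates in $G$ is $\sum_{\gamma\in\cS}(1+\gamma/T)$. For each $v\in\mathbb F_2^n$ choose a set $\cS_v$ of least cost with $\sum_{\gamma\in\cS_v}\psi(\gamma)=v$. A subset of the $b_i$ is a candidate, so the least cost exists and is at most $2n$.

No non-empty subset of $\cS_v$ has $\psi$-sum zero, for it could be removed. Hence $\cS_v$ is independent modulo $\mathbb Q\Lambda$: a dependence with coprime integer coefficients would reduce to one modulo $2$. Moreover $\cS_v$ satisfies (b). Indeed, $|\gamma|\in G$ and $\psi(|\gamma|)=\sum\psi(x_i)$. Remove $x_1,\ldots,x_m$ from $\cS_v$ and then insert $|\gamma|$, or remove it if it is present. This preserves the $\psi$-sum and changes the cost by at most $1+|\gamma|/T-\sum(1+x_i/T)$. This quantity must therefore be non-negative.

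Let $D=\max_v|\cS_v|$. The $2^n$ sets $\cS_v$ are distinct, so
\[
2^n\ell^{-D}e^{-n/5}\leq\sum_v\prod_{\gamma\in\cS_v}\frac{e^{-\gamma/(10T)}}{\ell}\leq\exp\Bigl(\frac1\ell\sum_{\gamma>0}e^{-\gamma/(10T)}\Bigr)=e^{O(T)}=e^{o(n)}.
\]
Since $\log2-\frac15>\frac25$, we have $D\geq2n/(5\lambda)$. At most $n/(5\lambda)$ elements of any $\cS_v$ exceed $10\lambda T$. Removing these from a largest $\cS_v$ gives $\cA$.
\end{proof}

The second step rests on a familiar halving argument; compare \cite{KLRS}.

\begin{Lem}\label{halve}
Let $Y\subset\mathbb Z^N$ be finite and non-empty. There are a point $y\in Y$ and a set of at most $\log_2|Y|$ coordinates such that no other point of $Y$ agrees with $y$ in all of these coordinates.
\end{Lem}
\begin{proof}
If $|Y|>1$, choose a coordinate that is not constant on $Y$, and keep the points at which it takes its least frequent value. At most half of the points remain. Repeat until one is left.
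\end{proof}

\begin{Lem}\label{build}
There are sets $\cK_j\subset\cZ\cap[-11\lambda T_j,11\lambda T_j]$, for $1\leq j\leq J$, such that $|\cK_j|\geq T_j\ell^\alpha/(40\lambda)$ and
\[
\min(A^+,-A^-)\geq\frac1{10\lambda}\sum_{j=1}^J\sum_{\kappa\in\cK_j}|r_\kappa| .
\]
\end{Lem}
\begin{proof}
We construct the sets in turn, keeping them disjoint and their union linearly independent. Let $\cK_{<j}=\cK_1\cup\cdots\cup\cK_{j-1}$, and let $\Lambda_j$ be the group with basis $\cK_{<j}$. For $j\geq 2$ we have $|\cK_{<j}|\leq22\lambda\ell T_{j-1}\leq T_j$. Apply Lemma \ref{cheap} to $T_j$ and $\Lambda_j$ to obtain a set $\cA_j$.

The cosets $x+\Lambda_j$, for $x\in\cA_j$, are disjoint, and $\cZ\cap[-11\lambda T_j,11\lambda T_j]$ has at most $22\lambda\ell T_j$ elements. Discard those $x$ whose coset contains more than $\ell$ of these elements. We lose at most $22\lambda T_j\leq|\cA_j|/2$ values of $x$.

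For each remaining $x$, join two points of $\cZ\cap(x+\Lambda_j)$ if they differ by at most $T_j/(4\ell)$, and let $Y_x$ be the connected component of $x$. A connected set of $\ell+1$ points containing $x$ would lie within $T_j/4$ of $x$, and then $x$ would have been discarded. Hence $|Y_x|\leq\ell$, and $Y_x$ lies within $T_j/4$ of $x$.

Apply Lemma \ref{halve} to $Y_x-x\subset\Lambda_j$. We obtain $\kappa\in Y_x$ and $I(\kappa)\subset\cK_{<j}$, with $|I(\kappa)|\leq2\lambda$, such that
\begin{equation}\label{witness}
\text{if $\gamma\in Y_x$ and $\gamma\neq\kappa$, then $\gamma-\kappa$ has a non-zero coordinate in $I(\kappa)$.}
\end{equation}
Let $\cK_j$ consist of these $\kappa$, one for each $x$. It has the required size and height. It is independent modulo $\mathbb Q\Lambda_j$, since $\kappa\equiv x\pmod{\Lambda_j}$. This completes the construction.

Let $\cK=\bigcup\cK_j$, and form $\cR$ by keeping each element of $\cK$ independently with probability $1/\lambda$. Call $\cR$ \emph{bad} if some word in $\cR$ of length greater than $\ell$ lies in $\cZ$. Every word in $\cK$ has absolute value at most $e^{3\ell}$, and distinct words have distinct values. Hence at most $e^{4\ell}$ words lie in $\cZ$, and $\cR$ is bad with probability at most $e^{4\ell}\lambda^{-\ell}$. Put $\cK'=\emptyset$ if $\cR$ is bad, and otherwise
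\[
\cK'=\{\kappa\in\cR:I(\kappa)\cap\cR=\emptyset\}.
\]
Each $\kappa\in\cK$ belongs to $\cK'$ with probability at least
\[
\lambda^{-1}(1-\lambda^{-1})^{2\lambda}-e^{4\ell}\lambda^{-\ell}\geq\frac1{10\lambda}.
\]
The lemma will follow on taking expectations in Theorem \ref{AndThm}, once we show that $\cK'$ is always isolated.

No word in $\cK'$ vanishes, by independence. Suppose that $\gamma\in\cZ$ is a word in $\cK'$ of length at least two. Its length is at most $\ell$. If $j$ is the highest scale that occurs, then
\[
\gamma=\pm\kappa_1\pm\cdots\pm\kappa_m+w,\qquad\kappa_i\in\cK_j,
\]
where $w$ is a word in $\cK'\cap\cK_{<j}$, or zero. By (\ref{scales}), $|w|\leq11\lambda T_j/\ell^2\leq T_j/(4\ell)$. Let $x_i\in\cA_j$ be the element from which $\kappa_i$ was obtained.

If $m\geq2$, then $\gamma\equiv\pm x_1\pm\cdots\pm x_m\pmod{\Lambda_j}$ and
\[
|\gamma|\leq\sum x_i+\frac{m+1}{4}T_j<\sum x_i+(m-1)T_j,
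\]
contrary to Lemma \ref{cheap}(b). If $m=1$, we may change the sign of $\gamma$ so that $\gamma=\kappa_1+w$, with $w\neq0$. Then $\gamma\in Y_{x_1}$. But $w$ involves no element of $I(\kappa_1)$, contrary to (\ref{witness}).
\end{proof}

\subsection{Proof of Theorem \ref{rank}}
We do not know which ordinates belong to $\cK_j$, so we need a lower bound for $\sum|r_\kappa|$ over an arbitrary set of this size. Kirila \cite[Thm 1.1]{Kirila} proved, on RH, that for each fixed real $q\geq\frac12$,
\[
\sum_{0<\gamma\leq H}|\zeta'(\rho)|^{2q}\ll_qH(\log H)^{(q+1)^2}.
\]
By H\"older's inequality,
\[
|\cK_j|^{1+2q}\leq\Bigl(\sum_{\kappa\in\cK_j}|\zeta'(\tfrac12+i\kappa)|^{-1}\Bigr)^{2q}\sum_{\kappa\in\cK_j}|\zeta'(\tfrac12+i\kappa)|^{2q}.
\]
Since $|\kappa|\leq11\lambda T_j$, these give
\[
\sum_{\kappa\in\cK_j}|r_\kappa|\gg\lambda^{-C}\ell^{\Delta-1},\qquad\Delta=\frac{\alpha(1+2q)-1-q^2}{2q}.
\]
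Take $q=\alpha_0$. As $1+\alpha_0^2=\alpha_0(1+2\alpha_0)$, we have $\Delta=(\alpha-\alpha_0)(1+1/(2\alpha_0))>\alpha-\alpha_0$. For large $\ell$, Lemma \ref{build} therefore gives
\begin{equation}\label{final}
\min(A^+,-A^-)\geq J\ell^{\alpha-\alpha_0-1}.
\end{equation}

Suppose that the left side is finite, and let $\mathcal E=\{T\geq 2:d(T)\geq T(\log T)^\alpha\}$. Choose $T_1,\ldots,T_J$ satisfying (\ref{scales}) with $J$ as large as possible. Every point of $\mathcal E\cap[e^{\ell/2},e^\ell]$ is then within a factor $\ell^3$ of some $T_j$. By (\ref{final}),
\[
\int_{\mathcal E\cap[e^{\ell/2},e^\ell]}\frac{dT}{T}\leq6\lambda J\ll\ell^{1-(\alpha-\alpha_0)}\log\ell .
\]
Summing over $\ell,\ell/2,\ell/4,\ldots$ shows that $\mathcal E$ has logarithmic density zero. \qed

\subsection{Improvements}
Only short relations matter in Theorem \ref{rank}. Take the $\mathbb Q$-vector space with one basis element for each positive ordinate, and divide by the span of the short relations. The ordinates up to $T$ span a subspace of dimension $d^*(T)\geq d(T)$ in the quotient. Lemmas \ref{cheap} and \ref{build} may be carried out in this quotient, with sizes measured through its natural map to $\mathbb R$. An equality in $\mathbb R$ between a word and an element of $\cZ\cup\{0\}$ is a short relation, so it holds in the quotient too, and $\cK'$ is still isolated. Thus Theorem \ref{rank} is true with $d^*(T)$ in place of $d(T)$.

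The exponent $\alpha_0$ appears to be the limit of the method. The following reason is only heuristic. One expects about $T(\log T)^{1-q^2}$ zeroes up to height $T$ to have $|\zeta'(\rho)|\geq(\log T)^{1+q}$. The sum of $|r_\gamma|$ over these zeroes would converge when $q+q^2>1$, that is, when $1-q^2<\alpha_0$. Their independence alone would then give only a finite bound.

To deduce that $A^{\pm}=\pm\infty$ one would still need a lower bound for $d(T)$ or $d^*(T)$ far beyond what is available. As far as we are aware, it is not even known that $d(T)$ is unbounded.

\end{document}
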